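\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}

\begin{document}

\title[Green functions with colliding poles]
{Green functions with colliding poles: an elementary proof of the
complete intersection criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_\eps$ be sets of $N$ points tending to $0$ in a bounded domain
$\Om\subset\C^n$, and suppose that their ideals converge to an ideal $\I$.
For $\Om$ hyperconvex and contractible, Magn\'usson, Rashkovskii, Sigurdsson
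and Thomas proved that the pluricomplex Green functions of $S_\eps$ converge
to that of $\I$ exactly when $\I$ is a complete intersection. We prove this
with Rouch\'e's theorem, the maximum principle and a count of linear
equations. Neither the Monge-Amp\`ere operator nor the Hilbert-Samuel
multiplicity is needed. If generators are counted at the origin, the proof
applies to every bounded domain.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Definitions}

This note gives a short proof of the main theorem of \cite{MRST}, which
decides when Green functions with colliding poles tend to the Green function
of the limit ideal.

Throughout, $\Om\subset\C^n$ is a bounded domain containing $0$. The
parameter $\eps$ tends to $0$ in a set $A\subset\C\setminus\{0\}$, and
$S_\eps\subset\Om$ consists of $N\ge1$ distinct points, each tending to $0$.
We write $\I_\eps$ for the ideal of the functions in $\O(\Om)$ that vanish on
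$S_\eps$, $\O_a$ for the ring of holomorphic germs at $a$, and $\m$ for the
maximal ideal of $\O_0$. The next two notions are those used in \cite{MRST}.

\begin{defn}
\label{convid}
The ideals $\I_\eps$ \emph{converge} to an ideal $\I\subset\O(\Om)$ if
\begin{enumerate}
\item[(a)] every $h\in\I$ is the locally uniform limit, as $\eps\to0$, of
functions $h_\eps\in\I_\eps$;
\item[(b)] $\I$ contains every locally uniform limit of a sequence
$h_j\in\I_{\eps_j}$ with $\eps_j\to0$.
\end{enumerate}
\end{defn}

\begin{defn}[\cite{RS}]
For an ideal $\I\subset\O(\Om)$, let $\F_\I$ be the class of plurisubharmonic
functions $u\le0$ on $\Om$ such that $u\le\log\|\psi\|+O(1)$ near each
$a\in\Om$, where the components of $\psi$ generate $\I\O_a$. The \emph{Green
function} of $\I$ is $G_\I:=\sup\{u:u\in\F_\I\}$.
\end{defn}

We abbreviate $\F_\eps:=\F_{\I_\eps}$ and $G_\eps:=G_{\I_\eps}$. In this case
the condition on $u$ reads $u(z)\le\log\|z-a\|+O(1)$ near each $a\in S_\eps$.

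\subsection{Main result}

\begin{theorem}
\label{main}
Suppose that $\I_\eps$ converges to $\I$, and let $\J:=\I\O_0$. The following
are equivalent:
\begin{enumerate}
\item[(i)] $\J$ is generated by $n$ germs;
\item[(ii)] $G_\eps\to G_\I$ uniformly on $\Om\setminus B(0,r)$, for every
$r>0$;
\item[(iii)] $G_\eps\to G_\I$ pointwise on a punctured neighborhood of $0$.
\end{enumerate}
If $\Om$ is pseudoconvex, they are also equivalent to:
\begin{enumerate}
\item[(iv)] $\I$ is a complete intersection ideal, that is, it is generated
by $n$ elements of $\O(\Om)$.
\end{enumerate}
\end{theorem}

The proof occupies Section \ref{proofs}, and rests on three lemmas established
in Sections \ref{ideal} and \ref{ineq}.

Hyperconvex domains are pseudoconvex, and locally uniform convergence on
$\Om\setminus\{0\}$ lies between (ii) and (iii). So Theorem \ref{main}
contains \cite[Theorem 1.11]{MRST}.

Only classical results are quoted. The principal one is Rouch\'e's theorem,
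see \cite[Chapter 5]{AGV} or \cite[\S5]{Ts}. The \emph{multiplicity} of an
isolated zero $a$ of a holomorphic map $f=(f^1,\dots,f^n)$ is
$\dim\O_a/\langle f^1,\dots,f^n\rangle$. It equals $1$ exactly when $f'(a)$
is invertible.

\begin{theorem}[Rouch\'e]
Let $B\subset\C^n$ be a ball, and let $f,g$ be holomorphic maps from a
neighborhood of $\overline B$ to $\C^n$ with $\|g-f\|<\|f\|$ on $\partial B$.
Then $f$ and $g$ have the same finite number of zeros in $B$, counted with
multiplicity.
\end{theorem}

\subsection{An example}

The idea behind (iii)$\Rightarrow$(i) can be seen on the sets
$S_\eps=\{(0,0),(\eps,0),(0,\eps)\}$, studied in \cite[Section 6]{MRST} and
\cite[Example 4.2]{RT}. Here $\J=\m^2$ and $G_\I=2\log\|z\|+O(1)$. The cubic
$h_\eps=z_1z_2(z_1+z_2-\eps)$ vanishes to order $2$ on $S_\eps$, so
$G_\eps\ge\frac12\log|h_\eps|-C$. If $G_\eps$ tended to $G_\I$, the limit
cubic would be $O(\|z\|^4)$, which is absurd. We shall see that linear algebra
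provides such auxiliary polynomials whenever (i) fails.

\subsection{Earlier work \& origins of the arguments}

In \cite{MRST}, the necessity of the complete intersection condition comes
from three results: Cegrell's semicontinuity theorem for Monge-Amp\`ere
masses, Demailly's identification of the mass of $G_\I$ with the
Hilbert-Samuel multiplicity of $\I$, and the theorem that multiplicity equals
length only for complete intersections. Rashkovskii and Thomas \cite{RT}, and
Nguyen Quang Dieu and Thomas \cite{DT}, went on to describe limits of Green
functions in greater generality, again by means of Monge-Amp\`ere masses. The
main point of this note is that the count in Section \ref{nonconv} replaces
all three results.

The idea of using functions that vanish to high order on $S_\eps$, and of
counting the conditions this imposes, is taken from \cite{RT}; see also
Nivoche \cite{Ni} for its link with Nagata's conjecture. We combine it with
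the classical use of a discriminant to bound an integral closure. Lemma
\ref{reduction} is a form of the existence of reductions, due to Northcott and
Rees \cite{NR}, and is proved like Noether's normalization lemma.

Our proof of sufficiency is a shortened version of the one in \cite{MRST}. The
application of Rouch\'e's theorem and the comparison up to a factor close to
$1$ come from there. We make that comparison by a standard gluing of
competitors, as in \cite{De}. As a result we need no prior information on
Green functions, such as their continuity, maximality, boundary values or
asymptotics at the poles. Lemma \ref{schwarz} is a special case of known
domination principles, cf.\ \cite[Lemma 4.1]{RS}. The length of $\I$ is
computed in \cite[Section 2]{MRST} with essentially the same one-variable
polynomials as below, which we insert into Hermite's interpolation formula.
Finally, there are general theorems on passing from local to global generators
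\cite{FR,MK}, but for our purpose a single shear is enough.

\section{The limit ideal}
\label{ideal}

From now on $\I_\eps$ converges to $\I$, and $\J=\I\O_0$. Let $\P$ be the
finite-dimensional space of polynomials of degree less than $N$ in each
variable.

\begin{lemma}
\label{length}
\begin{enumerate}
\item For every $h\in\I$ there are $\rho_\eps\in\P$ such that $\rho_\eps\to0$
and $h+\rho_\eps\in\I_\eps$.
\item The ideal $\I$ has codimension $N$ in $\O(\Om)$, and contains every
function that vanishes to order at least $nN$ at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Gamma$ be the distinguished boundary of a polydisk $D\Subset\Om$
centered at $0$, and let $\eps$ be so small that $S_\eps\subset D$. Put
$q_j^\eps(x):=\prod_{a\in S_\eps}(x-a_j)$ and $q_j^0(x):=x^N$. Define
$T_\eps:\O(\Om)\to\P$, also for $\eps=0$, by
$$
T_\eps h(z):=\frac1{(2\pi i)^n}\int_\Gamma h(\zeta)\prod_{j=1}^n
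\frac{q_j^\eps(\zeta_j)-q_j^\eps(z_j)}{(\zeta_j-z_j)\,q_j^\eps(\zeta_j)}
\,d\zeta_1\cdots d\zeta_n .
$$
By Cauchy's formula, $T_\eps h=h$ on $S_\eps$, and $T_0h$ is the part of the
Taylor series of $h$ that lies in $\P$. The kernels converge uniformly on
$\Gamma$, so $T_\eps h_\eps\to T_0h$ whenever $h_\eps\to h$ locally uniformly.

For (1), take $h_\eps\in\I_\eps$ tending to $h$, and set
$\rho_\eps:=T_\eps(h_\eps-h)$.

For (2), note that every $h\in\O(\Om)$ satisfies $h-T_\eps h\in\I_\eps$, hence
$h-T_0h\in\I$. Thus $\ker T_0\subset\I$, which gives the second assertion.
Moreover $\O(\Om)=\I_\eps+\P=\I+\P$, so codimensions can be computed inside
$\P$. The subspaces $\I_\eps\cap\P$ have codimension $N$. By compactness of
the Grassmannian, they converge along some sequence $\eps_j\to0$ to a subspace
$W\subset\P$ of codimension $N$. We have $W\subset\I\cap\P$ by Definition
\ref{convid}(b), and $\I\cap\P\subset W$ by (1).
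\end{proof}

The rings $\O(\Om)$ and $\O_0$ have the same quotient modulo the functions
vanishing to order $nN$ at $0$. By the lemma, $\I$ and $\J$ are the inverse
images of one ideal of this quotient. Therefore
\begin{equation}
\label{local}
\m^{nN}\subset\J,\qquad \dim\O_0/\J=N,\qquad \I=\O(\Om)\cap\J ,
\end{equation}
and the zero set of $\I$ is $\{0\}$. By Nakayama's lemma, generators of $\J$
remain generators when they are modified by elements of
$\m^{nN+1}\subset\m\J$. In particular they can be replaced by polynomials, and
these belong to $\I$.

\begin{lemma}
\label{reduction}
There is a polynomial map $f:\C^n\to\C^n$ with components in $\I$ such that
every $h\in\J$ is $O(\|f\|)$ near $0$.
\end{lemma}

\begin{proof}
Polynomial generators of $\J$ give a map $\psi:\C^n\to\C^m$ with these
properties, for some $m\ge n$. We show that $m$ can be lowered as long as
$m>n$.

In that case the components of $\psi$ are algebraically dependent:
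$Q\circ\psi=0$ for a polynomial $Q\ne0$. Let $Q_d$ be the nonzero homogeneous
part of $Q$ of lowest degree. After a linear change of the coordinates
$w=(w',w_m)$ of $\C^m$, we have $Q_d(0,1)\ne0$. Then for some $\delta>0$,
$|Q_d(w)|\ge\delta\|w\|^d$ on the cone $\|w'\|\le\delta\|w\|$. Hence
$Q=Q_d+O(\|w\|^{d+1})$ does not vanish at small nonzero points of this cone.
Since $\psi(0)=0$, it follows that $\|\psi'\|\ge\delta\|\psi\|$ near $0$, where
$\psi'$ consists of the first $m-1$ components. So $\psi'$ can replace $\psi$.
\end{proof}

\section{A general inequality}
\label{ineq}

\begin{lemma}
\label{schwarz}
Let $B\Subset\Om$ be a ball and $f:\Om\to\C^n$ a holomorphic map with
$\|f\|\ge c>0$ on $\partial B$. Let $u\le0$ be plurisubharmonic on $\Om$, with
$u\le\log\|f\|+O(1)$ near each zero of $f$ in $B$. Then $u\le\log(\|f\|/c)$
on $B$.
\end{lemma}

\begin{proof}
We may assume $u\not\equiv-\infty$. For $0<s<1$ and $\eta>0$, the function
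$$
v:=u-s\log(\|f\|/c)+\eta\|z\|^2
$$
tends to $-\infty$ at the zeros of $f$ in $B$. So it attains its maximum over
$\overline B$ at a point $b$ with $f(b)\ne0$.

Suppose that $b\in B$. Since $\C^n/\C f(b)$ has dimension $n-1$, there is
$\xi\ne0$ with $f'(b)\xi\in\C f(b)$. For $F(\zeta):=f(b+\zeta\xi)$, the
Laplacian of $\log\|F\|$ is
$$
2\,\frac{\|F\|^2\|F'\|^2-|\langle F',F\rangle|^2}{\|F\|^4},
$$
which vanishes at $\zeta=0$. Near $b$ on the line $b+\C\xi$, the function $v$
is therefore the sum of a subharmonic function and a smooth function with
positive Laplacian. Its means over small circles about $b$ exceed $v(b)$, a
contradiction.

Thus $b\in\partial B$, and $v\le\eta\max_{\partial B}\|z\|^2$ on $B$. Let
$\eta\to0$ and $s\to1$.
\end{proof}

\section{Proof of the criterion}
\label{proofs}

In Theorem \ref{main}, the implications (ii)$\Rightarrow$(iii) and
(iv)$\Rightarrow$(i) are obvious. We prove the remaining three.

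\subsection{Convergence: (i) implies (ii)}

Let $f_0:\C^n\to\C^n$ be a polynomial map whose components generate $\J$. By
\eqref{local}, the origin is an isolated zero of $f_0$, of multiplicity $N$.
Choose a ball $B\Subset\Om$ centered at $0$ whose closure contains no other
zero. Lemma \ref{length}(1) gives polynomial maps $f_\eps$ that vanish on
$S_\eps$ and tend to $f_0$ uniformly on $\Om$.

We now allow the value $\eps=0$, with $S_0:=\{0\}$, $\F_0:=\F_\I$ and
$G_0:=G_\I$. After multiplying all the maps by one constant, we have, for some
$c>0$ and all small $\eps$,
$$
\|f_\eps\|\le1\ \text{ on }\Om,\qquad \|f_\eps\|\ge c\ \text{ on }\partial B.
$$
For small $\eps\ne0$, Rouch\'e's theorem shows that $f_\eps$ has $N$ zeros in
$B$, counted with multiplicity. They must be the $N$ points of $S_\eps$, each
with multiplicity $1$, so $\log\|f_\eps(z)\|=\log\|z-a\|+O(1)$ near each
$a\in S_\eps$. Thus Lemma \ref{schwarz} applies for all small $\eps$,
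including $0$, and yields
\begin{equation}
\label{upper}
u\le\log(\|f_\eps\|/c)\ \text{ on }B,\qquad\text{for all }u\in\F_\eps .
\end{equation}

Fix $t>1$. Since $f_0(0)=0$, for any small enough $r>0$ we have
$t\log(\|f_0\|/c)<\log\|f_0\|$ on the sphere $\{\|z\|=r\}\subset B$. Fix such
an $r$. For all small $\alpha,\beta\in A\cup\{0\}$, we then have
$S_\beta\subset B(0,r)$ and
$$
t\log(\|f_\alpha\|/c)<\log\|f_\beta\|
$$
on this sphere, hence near it. Given $u\in\F_\alpha$, set
$$
v:=\begin{cases}
\log\|f_\beta\| & \text{on } B(0,r),\\
\max\left(tu,\log\|f_\beta\|\right) & \text{on } \Om\setminus B(0,r).
\end{cases}
$$
By \eqref{upper} the two expressions agree near the sphere, so
$v\in\F_\beta$. Hence $tG_\alpha\le G_\beta$ on $\Om\setminus B(0,r)$. Taking
$(\alpha,\beta)=(0,\eps)$ and $(\eps,0)$, we obtain for small $\eps$
$$
tG_\I\le G_\eps\le t^{-1}G_\I\quad\text{on }\Om\setminus B(0,r).
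$$
If $\Om\subset B(0,R)$, then $nN\log(\|z\|/R)$ belongs to $\F_\I$ by
\eqref{local}. Consequently
$$
|G_\eps(z)-G_\I(z)|\le(t-1)\,nN\log(R/\|z\|)
\quad\text{on }\Om\setminus B(0,r).
$$
As $t-1$ and $r$ can be taken arbitrarily small, (ii) follows. \qed

\subsection{Auxiliary polynomials: (iii) implies (i)}
\label{nonconv}

Take $f$ from Lemma \ref{reduction}. Since $\|z\|^{nN}=O(\|f\|)$, the origin is
an isolated zero of $f$; let $\mu$ be its multiplicity. The components of $f$
generate an ideal of codimension $\mu$ in $\O_0$. It is contained in $\J$,
which has codimension $N$. So it is enough to prove that $\mu\le N$. Suppose
instead that $\mu>N$.

Choose a ball $B\Subset\Om$ centered at $0$ such that $f\ne0$ and
$G_\eps\to G_\I$ on $\overline B\setminus\{0\}$, and let
$c:=\min_{\partial B}\|f\|$. By the choice of $f$, Lemma \ref{schwarz} applies
to every $u\in\F_\I$, so
\begin{equation}
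\label{GI}
G_\I\le\log(\|f\|/c)\quad\text{on }B.
\end{equation}

For $\|w\|<c$, the equation $f(z)=w$ has $\mu$ solutions
$z^1(w),\dots,z^\mu(w)$ in $B$, listed with multiplicity, by Rouch\'e's
theorem. By Sard's theorem they are distinct for some $w$. Fix a linear form
$\lambda$ that separates them for this $w$, and consider the discriminant
$$
\Delta(w):=\prod_{i<j}\big(\lambda(z^i(w))-\lambda(z^j(w))\big)^2,
\qquad \|w\|<c .
$$
It is continuous by Rouch\'e's theorem, and holomorphic off its zero set by the
inverse function theorem, hence holomorphic by Rad\'o's theorem. Since
$\Delta\not\equiv0$, it has a finite order of vanishing $d$ at $0$.

Because $\mu>N$, we can fix an integer $k$ so large that
\begin{equation}
\label{count}
\mu\binom{k+n}{n}>N\binom{k+d+n}{n}.
\end{equation}
Put $p:=k+d+1$. Let $E$ be the space of $\mu$-tuples $P=(P_0,\dots,P_{\mu-1})$
of polynomials of degree at most $k$ on $\C^n$, with any norm, and set
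$$
h_P(z):=\sum_{j=0}^{\mu-1}P_j(f(z))\,\lambda(z)^j .
$$
As $\Om$ is bounded, there is $M>0$ such that $|h_P|\le M$ on $\Om$ whenever
$\|P\|=1$.

The left side of \eqref{count} is $\dim E$. The right side is the number of
linear equations which express that $h_P$ vanishes to order at least $p$ at
each point of $S_\eps$. So these equations have a solution $P^\eps$ of norm
$1$, and the definition of $G_\eps$ gives
$$
\frac1p\log\frac{|h_{P^\eps}|}{M}\le G_\eps .
$$
Along some sequence $\eps_j\to0$, the $P^{\eps_j}$ converge to a tuple $P\ne0$.
By (iii) and \eqref{GI},
\begin{equation}
\label{small}
|h_P|\le M(\|f\|/c)^p\quad\text{on }B\setminus\{0\}.
\end{equation}
Evaluating at the points $z^i(w)$, for $0<\|w\|<c$, we find
$$
\sum_{j=0}^{\mu-1}P_j(w)\,\lambda(z^i(w))^j=O(\|w\|^p),\qquad 1\le i\le\mu .
$$
This is a Vandermonde system for the numbers $P_j(w)$. Its coefficients are
bounded, and the square of its determinant is $\Delta(w)$. By Cramer's rule,
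$$
\Delta(w)P_j(w)=O(\|w\|^p)\quad\text{for every }j.
$$
But some $P_j$ is a nonzero polynomial of degree at most $k$, and then
$\Delta P_j$ vanishes at $0$ to order at most $d+k<p$. This contradiction
proves (i). \qed

\medskip

{\bf Remark.} Both sides of \eqref{small} are continuous, so we only used
convergence along one sequence and on a dense subset of $B$. Hence, if (i)
fails, no sequence $G_{\eps_j}$ with $\eps_j\to0$ tends to $G_\I$ even in
$L^1_{\rm loc}$, since a subsequence would converge almost everywhere. This is
the stronger form of non-convergence noted in \cite[Section 5.2]{MRST}.

\subsection{Global generators: (i) implies (iv)}

Let $\Om$ be pseudoconvex. By Cartan's Theorem B \cite[Theorem 7.2.9]{Ho}, a
holomorphic function on $\Om$ belongs to a finitely generated ideal of
$\O(\Om)$ as soon as it does so locally at every point. In view of
\eqref{local}, it suffices to find $n$ polynomials that generate $\J$ and have
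no common zero in $\Om\setminus\{0\}$. If $n=1$, take $z^N$.

If $n\ge2$, let $f^1,\dots,f^n$ be polynomial generators of $\J$. Fix an
integer $k$ larger than $nN$ and than their degrees, and put
$g:=(f^1+z_1^k,\dots,f^n+z_n^k)$. The algebraic set $Z:=g^{-1}(0)$ is bounded,
hence finite. Choose a linear form $\lambda$ with no zero on
$Z\setminus\{0\}$, and a vector $\xi\ne0$ with $\lambda(\xi)=0$. For large $s$,
the shear
$$
\sigma(z):=z+s\lambda(z)^k\xi,\qquad \sigma^{-1}(z)=z-s\lambda(z)^k\xi,
$$
sends every point of $Z\setminus\{0\}$ outside the bounded set $\Om$. Then the
only zero of $g\circ\sigma^{-1}$ in $\Om$ is the origin. Its components agree
with $f^1,\dots,f^n$ modulo $\m^k\subset\m\J$, so they generate $\J$. This
completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{MRST}

\bibitem[AGV]{AGV} V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko,
\emph{Singularities of Differentiable Maps, Vol. I}, Birkh\"auser, Boston,
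1985.

\bibitem[De]{De} J.-P. Demailly, \emph{Mesures de Monge-Amp\`ere et mesures
pluriharmoniques}, Math. Z. 194 (1987), 519--564.

\bibitem[DT]{DT} Nguyen Quang Dieu, P. J. Thomas, \emph{Convergence of
multipole Green functions}, Indiana Univ. Math. J. 65 (2016);
arXiv:1407.0417.

\bibitem[FR]{FR} O. Forster, K. J. Ramspott, \emph{Analytische Modulgarben und
Endromisb\"undel}, Invent. Math. 2 (1966), 145--170.

\bibitem[Ho]{Ho} L. H\"ormander, \emph{An Introduction to Complex Analysis in
Several Variables}, 3rd ed., North-Holland, Amsterdam, 1990.

\bibitem[MRST]{MRST} J. I. Magn\'usson, A. Rashkovskii, R. Sigurdsson,
P. J. Thomas, \emph{Limits of multipole pluricomplex Green functions},
Internat. J. Math. 23 (2012); arXiv:1103.2296.

\bibitem[MK]{MK} N. Mohan Kumar, \emph{On two conjectures about polynomial
rings}, Invent. Math. 46 (1978), 225--236.

\bibitem[Ni]{Ni} S. Nivoche, \emph{Transcendental versions in $\C^n$ of the
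Nagata conjecture}, arXiv:1906.08518.

\bibitem[NR]{NR} D. G. Northcott, D. Rees, \emph{Reductions of ideals in local
rings}, Proc. Cambridge Philos. Soc. 50 (1954), 145--158.

\bibitem[RS]{RS} A. Rashkovskii, R. Sigurdsson, \emph{Green functions with
singularities along complex spaces}, Internat. J. Math. 16 (2005), 333--355.

\bibitem[RT]{RT} A. Rashkovskii, P. J. Thomas, \emph{Powers of ideals and
convergence of Green functions with colliding poles}, Int. Math. Res. Not.
(2014); arXiv:1208.2824.

\bibitem[Ts]{Ts} A. K. Tsikh, \emph{Multidimensional Residues and Their
Applications}, Transl. Math. Monogr. 103, Amer. Math. Soc., Providence, 1992.

\end{thebibliography}

\end{document}
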